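\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Dmix}{D^{\mathrm{mix}}}
\newcommand{\Pmix}{\mathsf{P}^{\mathrm{mix}}}
\newcommand{\wDelta}{\widetilde{\Delta}}
\newcommand{\Gv}{\check{G}}
\newcommand{\cBv}{\check{\cB}}
\newcommand{\cAv}{\check{\cA}}
\newcommand{\cEv}{\check{\cE}}
\newcommand{\ICv}{\check{\IC}}
\newcommand{\Ev}{\check{E}}
\newcommand{\dv}{\check{\Delta}}
\newcommand{\nv}{\check{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\xrightarrow{\sim}}
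\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Positivity conditions on flag varieties]{Positivity conditions on flag varieties:\\ A short proof of the Achar--Riche theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Riche have related positivity and $Q$-Koszulity of mixed modular perverse sheaves on a flag variety to parity sheaves and to torsion in intersection cohomology. We give a short proof of their theorem, based on two elementary lemmas about graded quasihereditary categories.
\end{abstract}

\maketitle

\section{Introduction}

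\subsection{}

Let $G$ be a complex connected reductive group, with Weyl group $W$ and flag variety $\cB$. With coefficients of characteristic zero, the intersection cohomology complexes of Schubert varieties satisfy parity vanishing~\cite{kl2}, and Bruhat-constructible perverse sheaves are governed by a Koszul ring~\cite{bgs}. Both facts can fail in positive characteristic. In~\cite{ar3}, Achar and Riche showed that certain weakened forms of them remain tied to one another. The aim of this note is to give a short proof of their result.

\subsection{The theorem}

Let $\K$ be a finite extension of $\mathbb{Q}_\ell$, with ring of integers $\O$ and residue field $\F$. For $\E \in \{\K,\O,\F\}$ and $w \in W$, let $\IC_w(\E)$ and $\cE_w(\E)$ be the intersection cohomology complex and the indecomposable parity sheaf~\cite{jmw} attached to $w$. Let $\Pmix(\cB,\E)$ be the category of mixed perverse sheaves of~\cite{ar2}. A h\'a\v{c}ek marks the corresponding objects for the Langlands dual group $\Gv$. The remaining terms in the following statement are defined in Section~\ref{sec:qh}.

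\begin{thm*}[Achar--Riche]
Let $\ell$ be a good prime for $G$.
\begin{enumerate}
\item $\Pmix(\cB,\F)$ is positively graded if and only if every $\cEv_w(\F)$ is perverse.
\item These three assertions are equivalent:
\begin{enumerate}
\item $\Pmix(\cB,\F)$ is metameric;
\item $\Pmix(\cBv,\F)$ is standard $Q$-Koszul;
\item every $\cE_w(\F)$ is perverse, and every $\ICv_w(\O)$ has torsion-free stalks.
\end{enumerate}
\item These three assertions are equivalent to one another, and to their counterparts for $\Gv$:
\begin{enumerate}
\item $\Pmix(\cB,\F)$ is standard Koszul;
\item $\cE_w(\F) \cong \IC_w(\F)$ for every $w$;
\item every $\IC_w(\O)$ has torsion-free stalks and costalks.
\end{enumerate}
\end{enumerate}
\end{thm*}

These conditions do not always hold. Non-perverse parity sheaves exist in type $A$ for every prime~\cite{lw,mcn}, and they predominate in large rank~\cite{bt}.

\subsection{Comparison with the original proof}

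The difficulty lies in part~(2). The proof in~\cite{ar3}, which is the only earlier one we know, needs three substantial preparations. The first is an inductive construction, by universal extensions, of certain objects $\wDelta_w$ in a metameric category \cite[\S2.3]{ar3}. The second is a formalism of weights and baric truncations, leading to an auxiliary t-structure \cite[\S3]{ar3}. It gives a meaning to the ``degree zero parts'' $\Delta^\circ_w$, $\nabla^\circ_w$ of the standard and costandard objects before positivity is known. The third is a stratum-by-stratum comparison of these objects with intersection cohomology over $\O$ \cite[\S4]{ar3}.

We replace all three by two observations.
\begin{itemize}
\item One can define $\wDelta_w$ by lifting a projective resolution of $\Delta^\circ_w$ from the degree zero subalgebra. By adjunction, the metameric property then says precisely that the $\wDelta_w$ have standard filtrations (Lemma~\ref{lem:lift}).
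\item In a positively graded category, a subobject of $\nabla_w$ whose class in the Grothendieck group satisfies the Kazhdan--Lusztig conditions must be $\nabla^\circ_w$. Such subobjects can also be used to detect positivity (Lemma~\ref{lem:kl}).
\end{itemize}
The second observation is applied twice: to the Koszul dual of $\wDelta_w$, and to the Verdier dual of the modular reduction of the integral $\IC$-sheaf.

As in~\cite{ar3}, the starting point is the Koszul duality of~\cite{ar2}. No result of~\cite{ar3} is used, but several of its ideas are. It is Achar and Riche who matched $\wDelta_w$ with an object $\nv^\circ$ under Koszul duality, identified the degree zero tilting objects with parity sheaves, and discovered that $\Delta^\circ_w$ is a modular reduction. Our treatment of the easy parts~(1) and~(3) is close to theirs, and the equivalence of~(3b) with~(3c) goes back to~\cite[\S3]{wb}. Induction from the degree zero subalgebra, and $\Ext$-groups over it, are used by Parshall--Scott in~\cite[\S2]{ps}. Lemma~\ref{lem:kl} is modelled on the uniqueness argument for the Kazhdan--Lusztig basis~\cite{kl1}.

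\subsection{Contents}

The two lemmas are proved in Section~\ref{sec:qh}. Section~\ref{sec:mixed} lists the facts we need about mixed sheaves and deals with coefficients in $\O$. The three parts of the theorem are Theorems~\ref{thm:pos}, \ref{thm:qkos} and~\ref{thm:kos} in Section~\ref{sec:flag}.

\section{Two lemmas on graded quasihereditary categories}
\label{sec:qh}

\subsection{Conventions}

Let $\cA$ be a graded quasihereditary category over a field, as in \cite[Appendix~A]{ar2}, with shift of grading $\la 1 \ra$. Its simple, standard, costandard and indecomposable projective objects are the shifts of objects $L_s$, $\Delta_s$, $\nabla_s$, $P_s$, where $s$ runs over a finite poset. We assume that $\cA$ has a duality $\D$ which fixes each $L_s$ and satisfies $\D \circ \la n \ra \cong \la -n \ra \circ \D$. It then exchanges $\Delta_s$ and $\nabla_s$. An object of $\Db\cA$ is \emph{$\Delta$-filtered} if it lies in $\cA$ and has a filtration by objects $\Delta_t\la n \ra$; the term \emph{$\nabla$-filtered} is defined dually.

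We use the following textbook facts, and their ungraded versions (see \cite{ringel}, \cite[Appendix]{donkin} and \cite[Appendix~A]{ar2}).
\begin{enumerate}
\item[(Q1)] Every object has a finite projective resolution. Each $P_s$ is $\Delta$-filtered, with $(P_s : \Delta_t\la n \ra) = [\nabla_t\la n \ra : L_s] = [\Delta_t : L_s\la n \ra]$.
\item[(Q2)] An object $N \in \Db\cA$ is $\Delta$-filtered if and only if $\Hom(N,\nabla_t\la n \ra[k]) = 0$ for all $t,n$ and all $k \neq 0$. In that case $(N : \Delta_t\la n \ra) = \dim\Hom(N,\nabla_t\la n \ra)$, and $N$ is projective if all $\Ext^1(N,\Delta_t\la n \ra)$ vanish. The dual statements hold for $\nabla$-filtered objects.
\item[(Q3)] For each $s$ there is an indecomposable tilting (that is, $\Delta$- and $\nabla$-filtered) object in which $L_s$ occurs once, all other composition factors having labels $t<s$. Each $\nabla_s$ has a finite resolution by tilting objects.
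\item[(Q4)] The Serre subcategory $\cA_{<s}$ generated by the $L_t\la n \ra$ with $t<s$ is graded quasihereditary, with the same objects $\Delta_t$ and $\nabla_t$.
\end{enumerate}

The \emph{twists} of an object of $\cA$ are the integers $n$ for which it has a composition factor of the form $L_t\la n \ra$. One calls $\cA$ \emph{positively graded} if all $P_s$ have twists $\le 0$. By~(Q1), this holds if and only if all $\Delta_s$ have twists $\le 0$, or equivalently all $\nabla_s$ have twists $\ge 0$.

\subsection{The degree zero part}

Suppose that $\cA$ is positively graded, and put $P = \bigoplus_s P_s$. The algebra $A = \bigoplus_n \Hom(P,P\la n \ra)$ lives in degrees $\ge 0$, and $M \mapsto \bigoplus_n \Hom(P,M\la n \ra)$ identifies $\cA$ with the category of finite-dimensional graded right $A$-modules. The objects with no nonzero twist form a subcategory $\cA^\circ$, which is the category of finite-dimensional $A^0$-modules. Taking the component of degree zero is an exact functor
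\[
\cA \to \cA^\circ, \qquad M \mapsto M^\circ .
\]
It commutes with $\D$, because $M^\circ = W_0M/W_{-1}M$, where $W_iM$ is the unique subobject with twists $\le i$ such that $M/W_iM$ has twists $>i$.

The $P_s^\circ$ are the indecomposable projective $A^0$-modules. Applying $(-)^\circ$ to a standard filtration of $P_s$ gives a filtration of $P^\circ_s$ with top $\Delta_s^\circ$, whose other subquotients are objects $\Delta_t^\circ$ with $t>s$. So $\cA^\circ$ is quasihereditary, with standard objects $\Delta^\circ_s$ and costandard objects $\D\Delta_s^\circ = \nabla_s^\circ \subset \nabla_s$ (cf.~\cite[Lemma~3.1]{ps}).

For any $\cA$, positively graded or not, write $\{n\} = \la -n \ra[n]$. We say that $M \in \Db\cA$ is \emph{$*$-pure}, resp.\ \emph{$!$-pure}, if for all $t,n$ and all $k \ne 0$ we have
\[
\Hom(M,\nabla_t\{n\}[k]) = 0, \qquad\text{resp.}\qquad \Hom(\Delta_t\{n\},M[k]) = 0 .
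\]
Both properties are stable under extensions, and $\D$ exchanges them. For $M \in \cA$, $*$-purity means that $\Ext^k(M,\nabla_t\la n \ra) = 0$ unless $n=-k$. The notions in the theorem can therefore be phrased as follows.

\begin{defn}
The category $\cA$ is
\begin{enumerate}
\item \emph{metameric} if it is positively graded and, in $\cA^\circ$, all $(\Delta_s\la n \ra)^\circ$ are $\Delta$-filtered and all $(\nabla_s\la n \ra)^\circ$ are $\nabla$-filtered;
\item \emph{standard $Q$-Koszul} if it is positively graded, all $\Delta_s^\circ$ are $*$-pure and all $\nabla_s^\circ$ are $!$-pure;
\item \emph{standard Koszul} if all $L_s$ are $*$-pure and $!$-pure.
\end{enumerate}
\end{defn}

In each item the last two requirements are exchanged by $\D$, so it suffices to check one of them.

\subsection{Metameric categories}

Let $\cA$ be positively graded, and let $\cP \subset \Db\cA$ be the triangulated subcategory generated by the $P_s$, \emph{without} shifts of grading. The natural map
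\begin{equation}\label{eqn:adj}
\Hom_{\Db\cA}(N,M) \to \Hom_{\Db\cA^\circ}(N^\circ,M^\circ) \qquad (N \in \cP,\ M \in \Db\cA)
\end{equation}
is an isomorphism. This is clear for $N = P_s[k]$, and the general case follows by the five lemma. In particular, a finite projective resolution of $\Delta_s^\circ$ in $\cA^\circ$ lifts to a complex $\wDelta_s$ of direct sums of objects $P_t$, in degrees $\le 0$. Up to isomorphism, $\wDelta_s$ is the only object $N \in \cP$ with $N^\circ \cong \Delta_s^\circ$.

\begin{lem}\label{lem:lift}
A positively graded category $\cA$ is metameric if and only if every $\wDelta_s$ is $\Delta$-filtered. In that case $\Delta_s$ occurs once in $\wDelta_s$, and the other subquotients are of the form $\Delta_t\la n \ra$ with $t>s$ and $n<0$.
\end{lem}

\begin{proof}
By~\eqref{eqn:adj} we have
\[
\Hom(\wDelta_s,\nabla_t\la n \ra[k]) \cong \Ext^k_{\cA^\circ}\bigl(\Delta_s^\circ,(\nabla_t\la n \ra)^\circ\bigr).
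\]
The first claim follows by applying (Q2) in $\cA$ and its dual in $\cA^\circ$. Now take $k=0$. If $n=0$, the right-hand side has dimension $\delta_{s,t}$. If $n \ne 0$, it vanishes unless $L_s$ occurs in $\nabla_t\la n \ra$, which forces $t>s$ and $n<0$.
\end{proof}

\subsection{Kazhdan--Lusztig subobjects}

We no longer assume that $\cA$ is positively graded.

\begin{defn}
A subobject $M \subset \nabla_s$ is a \emph{Kazhdan--Lusztig subobject} if its class in the Grothendieck group satisfies
\[
[\D M] = [M] \qquad\text{and}\qquad [M] \in [\nabla_s] + \sum_{t<s,\ n>0} \Z\,[\nabla_t\la n \ra].
\]
\end{defn}

\begin{lem}\label{lem:kl}
Suppose that each $\nabla_s$ has a Kazhdan--Lusztig subobject $M_s$.
\begin{enumerate}
\item If $\cA$ is positively graded, then $M_s = \nabla_s^\circ$ for all $s$.
\item If $\Hom(M_s,\nabla_t\la n \ra) = 0$ for all $s,t$ and all $n>0$, then $\cA$ is positively graded.
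\end{enumerate}
\end{lem}

\begin{proof}
The two conditions on $[M_s]$ have the following consequences.
\begin{enumerate}
\item[(i)] The set of twists of $M_s$ is symmetric about $0$.
\item[(ii)] If the $\nabla_t$ with $t<s$ have twists $\ge 0$, then $\nabla_s/M_s$ has twists $>0$.
\end{enumerate}

(1) As a subobject of $\nabla_s$, the object $M_s$ has twists $\ge 0$. So $M_s \in \cA^\circ$ by~(i), and $(\nabla_s/M_s)^\circ = 0$ by~(ii).

(2) We show by induction on $s$ that $\nabla_s$ has twists $\ge 0$. By the inductive hypothesis and~(Q4), $\cA_{<s}$ is positively graded. Being nonzero, $M_s$ contains the socle $L_s$ of $\nabla_s$, and $M_s/L_s \in \cA_{<s}$. By assumption, $M_s/L_s$ has no quotient $L_t\la n \ra$ with $n>0$, so its projective cover in $\cA_{<s}$ has twists $\le 0$. Thus $M_s$ has twists $\le 0$, and by~(i) its only twist is $0$. Now~(ii) completes the induction.
\end{proof}

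\section{Mixed perverse sheaves}
\label{sec:mixed}

\subsection{Setting}

From now on $\ell$ is good for $G$, and hence for $\Gv$. Let $i_w : \cB_w \hookrightarrow \cB$ be the inclusion of the Bruhat cell labelled by $w$. The category $\Dmix(\cB,\E)$ is the bounded homotopy category of Bruhat-constructible parity complexes. Besides its own shift $[1]$, it carries the shift $\{1\}$ of parity complexes and the Tate twist $\la 1 \ra = \{-1\}[1]$. We write $E_w(\E)$ for $\cE_w(\E)$ viewed in this category. The following facts, together with the equivalence recalled in~\S\ref{ss:koszul}, are all the geometry we use.

\begin{enumerate}
\item[(M1)] (\cite[\S\S2.3--2.5, \S3.1]{ar2}) The mixed categories admit recollement functors and a Verdier duality $\D$, which commute with the extensions of scalars $\K(-)$ and $\F(-)$. The mixed category of a cell is the bounded derived category of finitely generated graded $\E$-modules, with $\la 1 \ra$ as the shift of grading. Gluing the natural t-structures gives the perverse t-structure, with heart $\Pmix(\cB,\E)$. We write $\Delta_w(\E)$, $\nabla_w(\E)$, $L_w(\E)$ for $i_{w!}\E$, $i_{w*}\E$, $i_{w!*}\E$.

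\item[(M2)] (\cite[\S\S3--4]{ar2}) These objects are perverse. If $\E$ is a field, they make $\Pmix(\cB,\E)$ a graded quasihereditary category for the Bruhat order, with duality $\D$, and $\Db\Pmix(\cB,\E) \cong \Dmix(\cB,\E)$.

\item[(M3)] (\cite{jmw}, \cite{kl2}, \cite[Remark~2.7]{ar2}) The sheaf $\cE_w(\E)$ is self-dual and has free stalks and costalks. We have $\F(\cE_w(\O)) \cong \cE_w(\F)$ and $\cE_w(\K) \cong \IC_w(\K)$. Over a field, $E_w$ is $*$-pure and $!$-pure, and $\Hom(E_w,\nabla_y\{-n\})$ is dual to the stalk of $\cE_w$ along $\cB_y$ in degree $n - \dim\cB_y$.

\item[(M4)] (\cite[Proposition~5.5]{ar2}) There is a t-exact functor $\mu$ from $\Dmix(\cB,\E)$ to the ordinary derived category which induces isomorphisms
\[
\textstyle\bigoplus_n \Hom(M,N\la n \ra) \simto \Hom(\mu M,\mu N).
\]
It sends $E_w$, $L_w$ and $\nabla_w$ to $\cE_w$, $\IC_w$ and the ordinary costandard sheaf.
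\end{enumerate}

Let $\E$ be a field. Since $\mu$ is t-exact and kills no nonzero object, $E_w$ is perverse if and only if $\cE_w$ is, and $E_w \cong L_w$ if and only if $\cE_w \cong \IC_w$. We use this without further comment. In particular, $L_w(\K) \cong E_w(\K)$ is $*$-pure and $!$-pure.

Below, omitted coefficients are understood to be $\F$, and we put $\cA = \Pmix(\cB,\F)$ and $\cAv = \Pmix(\cBv,\F)$.

\subsection{Modular reduction of $\IC$-sheaves}

Set $I_w = \F(L_w(\O))$.

\begin{prop}\label{prop:ic}
\leavevmode
\begin{enumerate}
\item Each $\D I_w$ is a Kazhdan--Lusztig subobject of $\nabla_w$. Consequently, if $\cA$ is positively graded, then $I_w \cong \Delta_w^\circ$.
\item The object $I_w$ is $*$-pure if and only if $\IC_w(\O)$ has torsion-free stalks.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $y<w$, the complexes $i_y^*L_w(\O)$ and $i_y^!L_w(\O)$ lie in degrees $\le -1$ and $\ge 1$ respectively \cite[Corollaire~1.4.24]{bbd}. So $i_y^*I_w$ and $i_y^!I_w$ lie in degrees $\le -1$ and $\ge 0$. Hence $I_w$ is perverse and has no quotient $L_y\la n \ra$ with $y<w$. The natural map $\Delta_w \to I_w$ is therefore surjective, and $\D I_w \subset \nabla_w$.

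For $M \in \Dmix(\cB,\O)$, the classes of $\F(M)$ and $\K(M)$ have the same coordinates in the bases $([\nabla_y\la n \ra])_{y,n}$: both are given by the graded Euler characteristics of the $i_y^!M$. Take $M = L_w(\O)$ and $M = \D L_w(\O)$. In both cases $\K(M) \cong L_w(\K)$, so $[I_w] = [\D I_w]$, and this class has the coordinates of $[L_w(\K)]$. For $y<w$, purity shows that $i_y^!L_w(\K)$ is a sum of objects $\K\{-n\} = \K\la n \ra[-n]$, and here $n>0$ because this complex lies in degrees $\ge 1$. Thus $\D I_w$ is a Kazhdan--Lusztig subobject. The last claim follows from Lemma~\ref{lem:kl}(1).

(2) The complex $i_y^*L_w(\O)$ is a direct sum of objects $\O\{n\}[k]$ and $(\O/a)\{n\}[k]$, where $a$ is a nonzero nonunit. The free summands all have $k=0$, since $L_w(\K)$ is $*$-pure. The functor $\F(-)$ turns a torsion summand into $\F\{n\}[k] \oplus \F\{n\}[k+1]$, which violates purity whatever $k$ is. So $I_w$ is $*$-pure if and only if no $i_y^*L_w(\O)$ has a torsion summand, that is, if and only if all the modules $\Hom(L_w(\O),\nabla_y(\O)\la n \ra[k])$ are torsion-free. By (M4) and adjunction, this says that all $\Hom^\bullet(i_y^*\IC_w(\O),\underline{\O})$ are torsion-free, which holds exactly when the stalks of $\IC_w(\O)$ are.
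\end{proof}

\section{Proof of the theorem}
\label{sec:flag}

\subsection{Koszul duality}
\label{ss:koszul}

Put $w' = w_0w^{-1}$, where $w_0 \in W$ is the longest element. The bijection $w \mapsto w'$ reverses the Bruhat order. The self-duality of \cite[Theorem~5.4]{ar2}, composed with the inverse of the Radon transform of \cite[Proposition~4.11]{ar2}, is a triangulated equivalence $\sigma : \Dmix(\cB,\F) \simto \Dmix(\cBv,\F)$ such that
\[
\sigma(\Delta_w\la n \ra) \cong \nv_{w'}\{n\}, \qquad \sigma(P_w\la n \ra) \cong \Ev_{w'}\{n\}.
\]
Here and in all that follows, the roles of $G$ and $\Gv$ may be exchanged.

\begin{lem}\label{lem:dict}
\leavevmode
\begin{enumerate}
\item The multiplicity $[\Delta_y : L_w\la n \ra]$ is the dimension of the stalk of $\cEv_{w'}$ along $\cBv_{y'}$ in degree $n - \dim\cBv_{y'}$.
\item If $M \in \Dmix(\cBv,\F)$ is $!$-pure, then $\sigma^{-1}M$ is $\Delta$-filtered, and $\Delta_y\la n \ra$ occurs in it $\dim\Hom(\dv_{y'}\{n\},M)$ times.
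\item If $M$ is moreover $*$-pure and indecomposable, then $M \cong \Ev_x\{n\}$ for some $x$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Hom(P_w,\Delta_y\la -n \ra) \cong \Hom(\Ev_{w'},\nv_{y'}\{-n\})$; now use (M3).

(2) By recollement, $M$ is an iterated extension of the objects $i_{x*}i_x^!M$. By purity, $i_{x*}i_x^!M$ is a direct sum of objects $\nv_x\{n\}$, with multiplicities $\dim\Hom(\dv_x\{n\},M)$. Apply $\sigma^{-1}$.

(3) We have $\Ext^1(\sigma^{-1}M,\Delta_y\la n \ra) \cong \Hom(M,\nv_{y'}\{n\}[1]) = 0$. By (Q2), $\sigma^{-1}M$ is an indecomposable projective object.
\end{proof}

\subsection{Positivity and $Q$-Koszulity}

\begin{thm}\label{thm:pos}
The category $\cA$ is positively graded if and only if every $\cEv_w$ is perverse.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dict}(1), all $\Delta_y$ have twists $\le 0$ if and only if all $\cEv_w$ lie in perverse degrees $\le 0$. As the $\cEv_w$ are self-dual, this means that they are perverse.
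\end{proof}

\begin{thm}\label{thm:qkos}
These assertions are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ is metameric;
\item[(b)] $\cAv$ is standard $Q$-Koszul;
\item[(c)] every $\cE_w$ is perverse, and every $\ICv_w(\O)$ has torsion-free stalks.
\end{enumerate}
\end{thm}

\begin{proof}
(b)${}\Longleftrightarrow{}$(c). By Theorem~\ref{thm:pos} for $\Gv$, the first half of~(c) says that $\cAv$ is positively graded. When this holds, Proposition~\ref{prop:ic} for $\Gv$ shows that the second half says that all $\dv_w^\circ$ are $*$-pure.

(a)${}\Longrightarrow{}$(b). By Theorem~\ref{thm:pos}, the $\Ev_x$ are perverse. For $w = y'$, put $M_w = \sigma(\wDelta_y)$. The construction of $\wDelta_y$ and Lemma~\ref{lem:lift} give two descriptions of this object:
\begin{enumerate}
\item[(i)] $M_w$ is an iterated extension of objects $\Ev_x[k]$ with $k \ge 0$;
\item[(ii)] $M_w$ is an iterated extension of one copy of $\nv_w$ and of objects $\nv_x\{-n\} = \nv_x\la n \ra[-n]$ with $x<w$ and $n>0$.
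\end{enumerate}
It lies in perverse degrees $\le 0$ by~(i) and $\ge 0$ by~(ii), so it is perverse. The functor ${}^pH^0$ is left exact on objects in degrees $\ge 0$, and it kills all the pieces in~(ii) except $\nv_w$. Hence $M_w$ embeds in $\nv_w$. Its class is self-dual by~(i), and has the required triangular form by~(ii). So $M_w$ is a Kazhdan--Lusztig subobject of $\nv_w$.

Let $n>0$ and $z \in W$. The space $\Hom(\Ev_x[k],\nv_z\la n \ra)$ vanishes for $k>0$ because $\Ev_x$ is perverse, and for $k=0$ because $\Ev_x$ is $*$-pure and $\la n \ra = \{-n\}[n]$. By~(i), it follows that $\Hom(M_w,\nv_z\la n \ra) = 0$. Lemma~\ref{lem:kl} now shows that $\cAv$ is positively graded and that $\nv_w^\circ = M_w$. This object is $!$-pure by~(ii), since every $\nv_x\{m\}$ is.

(b)${}\Longrightarrow{}$(a). Let $T_w$ be the indecomposable tilting object of $\cAv^\circ$ labelled by $w$. It is filtered by objects $\dv_x^\circ$ and also by objects $\nv_x^\circ$, so it is $*$-pure and $!$-pure. By Lemma~\ref{lem:dict}(3) it is some $\Ev_x\{n\}$, and its support and its restriction to $\cBv_w$ show that $T_w \cong \Ev_w$. Thus the $\Ev_w$ are perverse, and $\cA$ is positively graded by Theorem~\ref{thm:pos}.

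Fix $y$ and put $N = \sigma^{-1}(\nv^\circ_{y'})$. By (Q3), $\nv^\circ_{y'}$ has a finite resolution by sums of objects $\Ev_x$, so $N \in \cP$. By Lemma~\ref{lem:dict}(2), $N$ is $\Delta$-filtered, with
\[
(N : \Delta_x\la n \ra) = \dim\Hom(\dv_{x'}\la -n \ra[n],\nv^\circ_{y'}).
\]
For $n>0$ this is the dimension of a negative $\Ext$-group, hence $0$. For $n=0$ it is $\delta_{x,y}$, because $\check{L}_{y'} \subset \nv^\circ_{y'} \subset \nv_{y'}$. Since $(\Delta_x\la n \ra)^\circ = 0$ for $n<0$, we get $N^\circ \cong \Delta_y^\circ$. Therefore $\wDelta_y \cong N$ is $\Delta$-filtered, and $\cA$ is metameric by Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Koszulity}

Conditions (d) and (e) below are the intermediate steps of the proof; they also appear in \cite[\S5.3]{ar3}.

\begin{thm}\label{thm:kos}
These assertions are equivalent to one another, and to their counterparts for $\Gv$:
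\begin{enumerate}
\item[(a)] $\cA$ is standard Koszul;
\item[(b)] $\cE_w \cong \IC_w$ for every $w$;
\item[(c)] every $\IC_w(\O)$ has torsion-free stalks and costalks;
\item[(d)] $\cA$ is Koszul, that is, $\Ext^k(L_x,L_y\la n \ra) = 0$ unless $n=-k$;
\item[(e)] $\cA$ is positively graded and $\cA^\circ$ is semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
(a)${}\Longleftrightarrow{}$(b). By (M3) and Lemma~\ref{lem:dict}(3), the object $L_w$ is $*$-pure and $!$-pure if and only if it is some $E_x\{n\}$, which can only be $E_w$.

(b)${}\Longleftrightarrow{}$(c). An $\IC$-sheaf is characterized, among extensions of the shifted constant sheaf on its cell, by the degrees in which its stalks and costalks live. For a complex of $\O$-sheaves with free stalks and costalks, these degrees are unchanged by $\F(-)$ and $\K(-)$. So~(b) implies that $\cE_w(\O) \cong \IC_w(\O)$, whence~(c). Conversely, (c) implies that $\F(\IC_w(\O)) \cong \IC_w(\F)$, and that this object is a parity complex, because $\IC_w(\K)$ is one. Being indecomposable, it is $\cE_w(\F)$.

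(b)${}\Longrightarrow{}$(d). The group $\Ext^k(L_x,L_y\la n \ra) = \Hom(E_x,E_y\{-n\}[n+k])$ is computed in the homotopy category of parity complexes, so it vanishes unless $n+k=0$.

(d)${}\Longrightarrow{}$(e). By the case $k=1$ of~(d), the $i$-th radical layer of $P_w$ has no twist other than $-i$. So $\cA$ is positively graded and $P_w^\circ = L_w$.

Finally, assume~(e). Then $\Delta_y^\circ = L_y$, so $[\Delta_y : L_w\la n \ra] = 0$ whenever $w \ne y$ and $n \ge 0$. By Lemma~\ref{lem:dict}(1), the stalks of $\cEv_{w'}$ satisfy the degree conditions for $\ICv_{w'}$, and by self-duality so do its costalks. Thus (e) for $G$ implies (b) for $\Gv$. Exchanging $G$ and $\Gv$ closes the cycle of implications.
\end{proof}

This completes the proof of the theorem in the introduction.

\begin{rmk}
Theorems~5.1 and~5.2 of~\cite{ar3} list some variants of the conditions above, and these can be recovered too. By (M3), $\cEv_w(\O)$ is perverse exactly when $\cEv_w(\F)$ is. By the proof of Proposition~\ref{prop:ic}(2), $L_w(\O)$ has torsion-free stalks exactly when $\IC_w(\O)$ does. It remains to see that $\cA$ is positively graded if and only if each $L_w(\O)$ is the baric truncation $\Delta_w^\circ(\O)$ defined in \cite[\S3.4]{ar3}.

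Let $C_w$ be the kernel of $\Delta_w(\O) \to L_w(\O)$. The latter condition means that $C_w$ lies in the triangulated subcategory generated by the $\Delta_y(\O)\la n \ra$ with $n<0$, and $L_w(\O)$ in the one generated by the $\nabla_y(\O)\la n \ra$ with $n \ge 0$. This amounts to the vanishing of certain graded components of the $i_y^*C_w$ and $i_y^!L_w(\O)$. By Nakayama's lemma it can be tested after applying $\F(-)$, where it reads
\[
\Ext^\bullet(\F(C_w),\nabla_y\la n \ra) = 0 \ \ (n \ge 0), \qquad \Ext^\bullet(\D I_w,\nabla_y\la n \ra) = 0 \ \ (n>0).
\]
These conditions imply positivity, by Proposition~\ref{prop:ic}(1) and Lemma~\ref{lem:kl}(2). Conversely, if $\cA$ is positively graded, then $\F(C_w) = \ker(\Delta_w \to \Delta_w^\circ)$ has twists $<0$ and $\D I_w = \nabla_w^\circ$ has twists $\le 0$. Their minimal projective resolutions obey the same bounds, while $\nabla_y\la n \ra$ has twists $\ge n$, so the groups above vanish.
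\end{rmk}

\end{document}
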